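\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\sd}{\mathrm{sd}}
\newcommand{\car}{\mathrm{car}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\aA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\fF}{\mathcal F}
\newcommand{\pP}{\mathcal P}
\newcommand{\RR}{\mathbb R}

\begin{document}
\title{Real-rootedness of antiprism triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Athanasiadis, Brunink and Juhnke-Kubitzke showed that the antiprism
triangulation of a simplex has a real-rooted $h$-polynomial, and
conjectured the same for every simplicial complex with nonnegative
$h$-vector. We prove this conjecture. It follows from a necessary and
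sufficient condition for a uniform triangulation to have the interlacing
property. The condition also yields real-rooted local $h$-polynomials
and symmetric decompositions, and it holds for a family of triangulations
interpolating between the barycentric and the antiprism one. Three further
conjectures of the same authors are proved as well.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A theorem of Brenti and Welker \cite{BW08} states that the barycentric
subdivision of a simplicial complex with nonnegative $h$-vector has a
real-rooted $h$-polynomial. The antiprism triangulation $\sd_\aA(\Delta)$
of a simplicial complex $\Delta$, due to Izmestiev and Joswig \cite{IJ03},
is a close relative of barycentric subdivision in which each face receives
a whole simplex of new vertices instead of a single one. Its face
enumeration was developed by Athanasiadis, Brunink and Juhnke-Kubitzke
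\cite{ABJ22}. They proved that $h(\sd_\aA(\sigma_n),x)$ is real-rooted,
where $\sigma_n$ is the simplex with $n$ vertices, and conjectured the
analogue of the Brenti--Welker theorem \cite[Conjecture~1.1]{ABJ22}.
Later work established $\gamma$-positivity in important cases
\cite[Section~6]{Ath22b}, but to our knowledge the conjecture has remained
open. Our first result confirms it.

\begin{theorem} \label{thm:main}
Let $\Delta$ be an $(n-1)$-dimensional simplicial complex with nonnegative
$h$-vector. Then $h(\sd_\aA(\Delta),x)$ is real-rooted, is interlaced by
$h(\sd_\aA(\sigma_n),x)$ and interlaces $x^n h(\sd_\aA(\sigma_n),1/x)$.
\end{theorem}

The natural setting for the proof is Athanasiadis' theory of $\fF$-uniform
triangulations \cite{Ath22}. The $h$-polynomial of such a triangulation of
an $(m-1)$-dimensional complex $\Delta$ has the form
$h_\fF(\Delta,x)=\sum_k h_k(\Delta)p_{m,k}(x)$, where the $p_{m,k}$ do not
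depend on $\Delta$. Following Athanasiadis and Tzanaki
\cite[Definition~3.2]{AT21}, we say that $\fF$ has the \emph{interlacing
property} with respect to $n$ if $(p_{m,0},\dots,p_{m,m})$ is an interlacing
sequence for every $m\le n$. The known general method to verify this
\cite[Theorem~6.1]{Ath22} requires the \emph{strong interlacing property}.
The latter demands, among other things, that $h_\fF(\sigma_{m-1},x)$
interlace
\[ \theta_\fF(\sigma_m,x)=h_\fF(\sigma_m,x)-h_\fF(\partial\sigma_m,x). \]
It is not a necessary condition (Remark~\ref{rem:weaker}). We replace it
by one which is both necessary and sufficient.

\begin{theorem} \label{thm:criterion}
Suppose that $\sigma_n$ has an $\fF$-uniform triangulation. The following
are equivalent.
\begin{itemize}
\item[(i)] For every $1\le m\le n$, the polynomial $h_\fF(\sigma_m,x)$ is
real-rooted, is interlaced by $h_\fF(\sigma_{m-1},x)$ and interlaces
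$x^mh_\fF(\sigma_m,1/x)$.
\item[(ii)] $\fF$ has the interlacing property with respect to $n$.
\item[(iii)] For every $1\le m\le n$ and every $(m-1)$-dimensional
simplicial complex $\Delta$ with nonnegative $h$-vector, $h_\fF(\Delta,x)$
is real-rooted and is interlaced by $h_\fF(\sigma_m,x)$.
\end{itemize}
Under these conditions, the polynomial $h_\fF(\Delta,x)$ in {\rm (iii)}
also interlaces $x^mh_\fF(\sigma_m,1/x)$.
\end{theorem}

For the antiprism triangulation, condition (i) is the content of
\cite[Theorem~5.2]{ABJ22}, so Theorem~\ref{thm:main} follows. The same
condition controls local $h$-polynomials and symmetric decompositions.

\begin{theorem} \label{thm:local}
Suppose that the conditions of Theorem~\ref{thm:criterion} hold, with
$n\ge1$.
\begin{itemize}
\item[(a)] Let $\Gamma$ be a topological simplicial subdivision of the
simplex $2^V$, where $|V|=n$, and let $\Gamma'$ be an $\fF$-uniform
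triangulation of $\Gamma$. Then $\ell_V(\Gamma',x)$ has nonnegative
coefficients, is real-rooted and is interlaced by $h_\fF(\sigma_n,x)$.
\item[(b)] $\ell_\fF(\sigma_{n-1},x)$ interlaces $\ell_\fF(\sigma_n,x)$.
\item[(c)] Let $\Delta$ have dimension $n-1$. Then $h_\fF(\Delta,x)$ has a
nonnegative, real-rooted symmetric decomposition with respect to $n$ if
$\Delta$ is doubly Cohen--Macaulay, and with respect to $n-1$ if $\Delta$
triangulates a ball.
\end{itemize}
\end{theorem}

Part (a) was known for barycentric and edgewise subdivisions of
quasi-geometric subdivisions \cite[Theorems~1.2 and~1.4]{Ath24}, and part
(c) under the strong interlacing property \cite[Theorem~4.1]{AT21}. For the
antiprism triangulation, (a) and (b) prove \cite[Conjecture~5.8~(a)]{ABJ22}.
Parts (a) and (c) also answer the third and fourth questions of
\cite[Section~8]{ABJ22}, with real-rootedness in place of
$\gamma$-positivity in the third.

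Section~\ref{sec:anti} defines triangulations $\sd_\lambda(\Delta)$,
indexed by the choice of an integer partition $\lambda^{(m)}$ of each
$m\ge2$. They include the barycentric subdivision, the antiprism
triangulation and the mixtures of the two which are the subject of the
first problem of \cite[Section~8]{ABJ22}. The next theorem solves that
problem. Its proof does not use \cite[Theorem~5.2]{ABJ22}.

\begin{theorem} \label{thm:lambda}
For every $\lambda$, the triangulation $\sd_\lambda$ has the interlacing
property with respect to every $n$. In particular,
$h(\sd_\lambda(\Delta),x)$ is real-rooted whenever $\Delta$ has nonnegative
$h$-vector.
\end{theorem}

Finally, we prove \cite[Conjectures~5.3 and~5.6]{ABJ22}. Let $c(n,k)$ be
the number of permutations of $[n]=\{1,\dots,n\}$ with excedance set $[k]$,
and let $\bar p_n(x)=\sum_k c(n,k)x^k$. The coefficient of $x^k$ in
$h(\sd_\aA(\sigma_n),x)$ is $\binom nk c(n,k)$
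\cite[Proposition~5.1]{ABJ22}. As noted in \cite{ABJ22}, part (b) below is
therefore stronger than the real-rootedness of $h(\sd_\aA(\sigma_n),x)$.

\begin{theorem} \label{thm:further}
Let $n\ge1$, and let $\aA$ refer to the antiprism triangulation.
\begin{itemize}
\item[(a)] $h_\aA(\sigma_n,x)$ interlaces $\theta_\aA(\sigma_{n+1},x)$.
\item[(b)] $\bar p_n(x)$ is real-rooted and interlaces $\bar p_{n+1}(x)$.
\end{itemize}
\end{theorem}

The paper is organized as follows. Section~\ref{sec:pre} collects
background and two lemmas on interlacing. Section~\ref{sec:criterion}
derives Theorem~\ref{thm:criterion} from a fact about convex polygonal
paths in the plane. Theorem~\ref{thm:local} is proved in
Section~\ref{sec:local}, Theorems~\ref{thm:lambda}
and~\ref{thm:further}~(a) in Section~\ref{sec:anti}, and
Theorem~\ref{thm:further}~(b) in Section~\ref{sec:exc}.
Section~\ref{sec:direct} records what remains open.

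\section{Preliminaries}
\label{sec:pre}

\subsection{Simplicial complexes and triangulations}

We refer to \cite{StaCCA} for undefined terminology. For any set $\cC$ of
faces of an $(m-1)$-dimensional simplicial complex $\Delta$ we write
\[ h(\cC,x)=\sum_{G\in\cC}x^{|G|}(1-x)^{m-|G|}=\sum_{k=0}^m h_k(\cC)x^k. \]
Taking $\cC=\Delta$ gives the $h$-polynomial of $\Delta$. If $\Delta$
triangulates a ball and $\Delta^\circ$ is its set of interior faces, then
\begin{equation} \label{eq:ball}
h(\Delta^\circ,x)=x^mh(\Delta,1/x);
\end{equation}
see \cite[Proposition~2.1]{ABJ22}. In particular, $h_m(\Delta)=0$ in this
case.

A \emph{topological simplicial subdivision} of the simplex $2^V$
\cite{Sta92} is a simplicial complex $\Gamma$ with a carrier map
$\car:\Gamma\to2^V$ of the following kind. For every $F\subseteq V$, the
set $\Gamma_F=\{G\in\Gamma:\car(G)\subseteq F\}$ is a subcomplex which
triangulates a ball of dimension $|F|-1$, and its interior faces are those
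with carrier $F$. The \emph{local $h$-polynomial} of $\Gamma$ is
\[ \ell_V(\Gamma,x)=\sum_{F\subseteq V}(-1)^{|V|-|F|}h(\Gamma_F,x). \]
Stanley \cite{Sta92} proved that $x^{|V|}\ell_V(\Gamma,1/x)=\ell_V(\Gamma,x)$,
and that the coefficients are nonnegative when $\Gamma$ is a geometric
triangulation. The word \emph{triangulation} will mean geometric
triangulation.

\subsection{Uniform triangulations}

A triangulation of $\Delta$ is \emph{$\fF$-uniform}, for an array
$\fF=(f(i,j))$, if its restriction to each $j$-element face of $\Delta$ has
exactly $f(i,j)$ faces with $i$ elements. Suppose that $\sigma_n$ has such
a triangulation. For $0\le m\le n$ we abbreviate
\[ H_m=h_\fF(\sigma_m,x),\qquad H_m^\circ=x^mh_\fF(\sigma_m,1/x),\qquad
   L_m=\ell_\fF(\sigma_m,x), \]
where $\ell_\fF(\sigma_m,x)$ is the local $h$-polynomial of the
triangulated $\sigma_m$. Then $L_0=1$, $H_m(0)=1$ and
$H_m=\sum_k\binom mkL_k$. For $m\ge1$ we have $L_m(0)=0$, and $L_m$ and
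$H_m$ have degree at most $m-1$.

Let $\Lambda$ be the $\RR(x)$-linear map, defined on polynomials in a new
variable $u$ of degree at most $n$, with $\Lambda(u^m)=L_m$. For
barycentric subdivision this is the derangement transformation of
\cite{BS21}; see also \cite{Ath23}. Set
\[ X=u+x,\qquad Y=u+1,\qquad p_{m,k}=\Lambda(X^kY^{m-k}). \]
The $p_{m,k}$ are nonzero polynomials of degree at most $m$ with
nonnegative coefficients, and $p_{m,k}(0)=0$ for $k\ge1$. The symmetry of
the $L_j$ and the identity $X-Y=x-1$ give
\begin{gather}
p_{m,0}=H_m,\qquad p_{m,m}=H_m^\circ,\qquad
x^mp_{m,k}(1/x)=p_{m,m-k}(x), \label{eq:sym} \\
p_{m,k+1}-p_{m,k}=(x-1)\,p_{m-1,k}. \label{eq:rec}
\end{gather}
For a set $\cC$ of faces of an $(m-1)$-dimensional complex $\Delta$ we have
\[ \sum_{G\in\cC}X^{|G|}(Y-X)^{m-|G|}=\sum_kh_k(\cC)X^kY^{m-k}. \]
Applying $\Lambda$ yields
\begin{equation} \label{eq:transform}
\sum_{G\in\cC}H^\circ_{|G|}\,(1-x)^{m-|G|}=\sum_{k=0}^mh_k(\cC)\,p_{m,k}.
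\end{equation}
Take $\cC=\Delta$ and group the faces of an $\fF$-uniform triangulation of
$\Delta$ by carrier. By \eqref{eq:ball}, the left-hand side is the
$h$-polynomial of this triangulation. We denote the right-hand side by
$h_\fF(\Delta,x)$. The polynomials $p_{m,k}$ and these formulas are due to
Athanasiadis \cite{Ath22}.

\subsection{Polynomials}

Let $f,g$ be nonzero real-rooted polynomials with roots
$\alpha_1\ge\alpha_2\ge\cdots$ and $\beta_1\ge\beta_2\ge\cdots$,
respectively. We say that $f$ \emph{interlaces} $g$, and write
$f\preceq g$, if $\deg g-\deg f\in\{0,1\}$ and
$\beta_1\ge\alpha_1\ge\beta_2\ge\alpha_2\ge\cdots$. The zero polynomial
counts as real-rooted, and it interlaces and is interlaced by all
real-rooted polynomials. A sequence $(f_i)$ is \emph{interlacing} if
$f_i\preceq f_j$ for all $i<j$.

A polynomial of degree at most $n$ can be written uniquely as $a+xb$, with
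$a(x)=x^na(1/x)$ and $b(x)=x^{n-1}b(1/x)$. This is its \emph{symmetric
decomposition} with respect to $n$. It is called nonnegative or real-rooted
if both $a$ and $b$ have nonnegative coefficients or are real-rooted,
respectively.

Let $\pP$ be the convex cone of real rational functions with nonnegative
imaginary part on the open upper half-plane. We use the following classical
facts \cite[Chapter~VII]{Le80}. The elements of $\pP$ are exactly the
functions
\begin{equation} \label{eq:pick}
\alpha x+\beta-\sum_i\frac{\rho_i}{x-\xi_i},\qquad
\alpha,\rho_i\ge0,\quad \beta,\xi_i\in\RR.
\end{equation}
The nonconstant ones have positive imaginary part on the upper half-plane.
For polynomials $f,g$ with positive leading coefficients, one of which is
real-rooted,
\[ f\preceq g\iff g/f\in\pP\iff -f/g\in\pP. \]
In particular, either of the last two conditions forces the other
polynomial to be real-rooted too.

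\begin{lemma} \label{lem:basic}
Let $f,g,f_0,\dots,f_r$ be nonzero polynomials with nonnegative
coefficients.
\begin{itemize}
\item[(a)] If $g$ is real-rooted, then $f\preceq g$ if and only if
$(x-1)f/g\in\pP$. In this case $xf/g\in\pP$.
\item[(b)] If $f\preceq g$ and $\deg g\le m$, then
$x^mg(1/x)\preceq x^mf(1/x)$.
\item[(c)] {\rm (\cite[Proposition~3.3]{Wa92})} If
$f_0\preceq f_1\preceq\cdots\preceq f_r$ and $f_0\preceq f_r$, then
$(f_0,\dots,f_r)$ is interlacing.
\item[(d)] If $(f_0,\dots,f_r)$ is interlacing and $Q_k=f_k+\cdots+f_r$,
then $f_0\preceq Q_k$ and $Q_0\preceq Q_k$ for $0\le k\le r$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $f\preceq g$, then $f/g=\beta+\sum_i\rho_i/(x-\xi_i)$ with
$\beta,\rho_i\ge0$ and $\xi_i\le0$. Multiplying by $x-1$ or by $x$ gives a
function of the form \eqref{eq:pick}. Conversely, if $(x-1)f/g$ is given by
\eqref{eq:pick}, then it vanishes at $1$ and all $\xi_i\le 0$. Therefore
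\[ \frac fg=\alpha+\sum_i\frac{\rho_i}{(1-\xi_i)(x-\xi_i)}, \]
and $-f/g\in\pP$.

(b) Inversion interchanges the upper and lower half-planes.

(d) We have $Q_k/f_0\in\pP$. Moreover,
$\im(\overline{Q_0}Q_k)=\sum_{i<k\le j}\im(\overline{f_i}f_j)\ge0$ on the
upper half-plane.
\end{proof}

Call a real rational function a \emph{weight} if it is finite and
nonnegative on $(-\infty,0)$. Examples are $1-x$, $1/(1-x)$ and
$-x/(1-x)$. The next lemma lets us combine polynomials using weights
instead of nonnegative constants.

\begin{lemma} \label{lem:weights}
Let $f$ be a real-rooted polynomial of degree $d$ with nonnegative
coefficients and $f(0)>0$. Let $g$ be a real polynomial of degree at most
$d+1$, whose constant term and coefficient of $x^{d+1}$ are nonnegative.
Suppose that $g/f=\sum_ic_i\varphi_i$ for some weights $c_i$ and some
$\varphi_i\in\pP$. Then $g$ is real-rooted, has nonnegative coefficients
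and is interlaced by $f$.
\end{lemma}

\begin{proof}
The poles of $g/f$ are negative. At a negative point, each $c_i\varphi_i$
has at most a simple pole, with nonpositive residue. The polynomial part of
$g/f$ is $\alpha x+\beta$ with $\alpha\ge0$. Hence $g/f\in\pP$. On
$[0,\infty)$ this function is constant or strictly increasing, and it is
nonnegative at $0$. So either $g=0$, or $g$ is positive on $(0,\infty)$.
In the latter case $f\preceq g$, and $g$ has a positive leading coefficient
and only nonpositive roots.
\end{proof}

\section{The interlacing property}
\label{sec:criterion}

This section proves Theorem~\ref{thm:criterion}. Evaluate the $p_{m,k}$ at
a point of the upper half-plane. If the $p_{m-1,k}$ form an interlacing
sequence, then by \eqref{eq:rec} the values are the vertices of a convex
polygonal path. The following lemma shows that three conditions at its ends
determine how the whole path is seen from the origin. For complex numbers
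$z,w$ we write $[z,w]=\im(\bar zw)$; this form is $\RR$-bilinear and
alternating.

\begin{lemma} \label{lem:polygon}
Let $z_0,\dots,z_m$ be complex numbers. Suppose that the differences
$e_k=z_{k+1}-z_k$ are nonzero and have arguments
$\phi_0\le\cdots\le\phi_{m-1}<\phi_0+\pi$. If $[z_0,z_1]$, $[z_{m-1},z_m]$
and $[z_0,z_m]$ are nonnegative, then $[z_j,z_k]\ge0$ for all $j<k$.
\end{lemma}

\begin{proof}
Let $c=z_k-z_j$ and $s=z_m-z_0$. Both are nonzero, with arguments in
$[\phi_j,\phi_{k-1}]$ and $[\phi_0,\phi_{m-1}]$, respectively. Thus
$[e_i,c]\ge0$ for $i<j$ and $[c,e_i]\ge0$ for $i\ge k$.

Suppose that $\arg c\le\arg s$. Then $c$ is a nonnegative combination of
$e_0$ and $s$. Since $[z_0,e_0]=[z_0,z_1]$ and $[z_0,s]=[z_0,z_m]$, we get
$[z_0,c]\ge0$. Hence
\[ [z_j,z_k]=[z_j,c]=[z_0,c]+\sum_{i<j}[e_i,c]\ge0. \]
Otherwise $c$ is a nonnegative combination of $s$ and $e_{m-1}$. Since
$[z_m,s]=[z_0,z_m]$ and $[z_m,e_{m-1}]=[z_{m-1},z_m]$, we get
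$[z_m,c]\ge0$. Hence
\[ [z_j,z_k]=[z_k,c]=[z_m,c]+\sum_{i\ge k}[c,e_i]\ge0. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
(i) $\Rightarrow$ (ii). We show by induction on $m$ that $(p_{m,k})_k$ is
interlacing, the case $m=0$ being trivial. Let $1\le m\le n$. By
\eqref{eq:rec},
\begin{equation} \label{eq:first}
p_{m,1}/p_{m,0}=1+(x-1)H_{m-1}/H_m.
\end{equation}
So (i) and Lemma~\ref{lem:basic}~(a) give $p_{m,0}\preceq p_{m,1}$. By
\eqref{eq:sym} and Lemma~\ref{lem:basic}~(b), $p_{m,m-1}\preceq p_{m,m}$.
Moreover, $p_{m,0}\preceq p_{m,m}$ by (i).

Fix $z$ in the upper half-plane and let $z_k=p_{m,k}(z)$, so that
$e_k=(z-1)p_{m-1,k}(z)$. By the induction hypothesis the $e_k$ are nonzero.
Also, for $i<j$ the ratio $e_j/e_i$ is the value at $z$ of a function in
$\pP$ which is either nonconstant or a positive constant, so it has
argument in $[0,\pi)$. Hence the $e_k$ have arguments as in
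Lemma~\ref{lem:polygon}. The three relations above give the remaining
hypotheses of that lemma. Since $z$ was arbitrary, $p_{m,k}/p_{m,j}\in\pP$
for all $j<k$. Taking $j=0$ shows that every $p_{m,k}$ is real-rooted, and
(ii) follows.

(ii) $\Rightarrow$ (iii). The functions $p_{m,k}/H_m$ and
$-p_{m,k}/H_m^\circ$ lie in the convex cone $\pP$. This gives (iii) and
the last sentence of the theorem.

(iii) $\Rightarrow$ (i). Taking $\Delta=\sigma_m$ shows that $H_m$ is
real-rooted. Two $(m-1)$-dimensional simplices sharing $m-1$ vertices form
a complex with $h$-polynomial $1+x$. Hence $p_{m,1}/p_{m,0}\in\pP$, and
$H_{m-1}\preceq H_m$ by \eqref{eq:first} and Lemma~\ref{lem:basic}~(a).
The $(m-1)$-skeleton of $\sigma_N$ has $h_k=\binom{N-m+k-1}k$. Dividing its
polynomial $h_\fF$ by $h_mH_m$ and letting $N\to\infty$, we get
$H_m^\circ/H_m\in\pP$.
\end{proof}

Since $\deg H_m^\circ=m$, the conditions of the theorem imply that
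\begin{equation} \label{eq:deg}
\deg H_m=m-1\qquad\text{for }1\le m\le n.
\end{equation}

\section{Local $h$-polynomials and symmetric decompositions}
\label{sec:local}

Throughout this section the conditions of Theorem~\ref{thm:criterion} are
in force and $n\ge1$. We prove the three parts of Theorem~\ref{thm:local}
in turn.

\subsection{Local $h$-polynomials}

Let $\Gamma$ be a topological simplicial subdivision of $2^V$, where
$|V|=n$. For $S\subseteq V$ let
$\cC_S=\{G\in\Gamma:S\subseteq\car(G)\}$.

\begin{lemma} \label{lem:relative}
The polynomial $h(\cC_S,x)$ has nonnegative coefficients.
\end{lemma}

\begin{proof}
For $S\subseteq F\subseteq V$, let $M(F,S)$ be the ideal of the
Stanley--Reisner ring $\RR[\Gamma_F]$ spanned by the monomials whose
support lies in $\cC_S$. We regard it as a module over the polynomial ring
on the vertices of $\Gamma$. Since $\Gamma_F$ is a ball,
$M(F,\varnothing)$ has depth $|F|$. For $v\in F\smallsetminus S$ there is
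an exact sequence
\[ 0\to M(F,S\cup\{v\})\to M(F,S)\to M(F\smallsetminus\{v\},S)\to0. \]
The depth lemma and induction on $|S|$ show that $M(F,S)$ has depth at
least $|F|$. Thus $M(V,S)$ is a Cohen--Macaulay module of dimension $n$.
Its Hilbert series is $h(\cC_S,x)/(1-x)^n$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}~{\rm (a)}]
By \eqref{eq:transform},
\begin{align*}
\ell_V(\Gamma',x)
&=\sum_{F\subseteq V}(-1)^{n-|F|}\sum_{G\in\Gamma_F}
  H^\circ_{|G|}(1-x)^{|F|-|G|}\\
&=\sum_{G\in\Gamma}H^\circ_{|G|}(1-x)^{|\car(G)|-|G|}(-x)^{n-|\car(G)|}\\
&=\sum_{G\in\Gamma}H^\circ_{|G|}(1-x)^{-|G|}
  \sum_{S\subseteq\car(G)}(-x)^{n-|S|}\\
&=\sum_{S\subseteq V}\frac{(-x)^{n-|S|}}{(1-x)^n}
  \sum_{k=0}^nh_k(\cC_S)\,p_{n,k}.
\end{align*}
By Lemma~\ref{lem:relative}, the coefficient of each $p_{n,k}$ is a
weight. The polynomial $\ell_V(\Gamma',x)$ has constant term zero and
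degree less than $n$. In view of \eqref{eq:deg}, Lemma~\ref{lem:weights}
applies with $f=H_n$.
\end{proof}

\subsection{Refined interlacing sequences}

Let $Z=u+1+x$. The next proof follows the pattern of de Casteljau's
subdivision algorithm for B\'ezier curves. For $W=u$ the polynomials
$P_{j,k}$ below were introduced in \cite{Ath24}. For $W=Z$ and the
antiprism triangulation, those with $j+k=m$ occur in the proof of
\cite[Theorem~5.2]{ABJ22}.

\begin{proposition} \label{prop:refine}
Let $W=Z$ and $0\le m\le n$, or let $W=u$ and $2\le m\le n$. Set
$P_{j,k}=\Lambda(W^jX^kY^{m-j-k})$. Then
\[ (P_{0,0},P_{1,0},\dots,P_{m,0},P_{m-1,1},\dots,P_{0,m}) \]
is an interlacing sequence.
\end{proposition}

\begin{proof}
The $P_{j,k}$ have nonnegative coefficients, and they are clearly nonzero
when $W=Z$. When $W=u$ they are coefficientwise at least $L_m$. This
polynomial is nonzero by \eqref{eq:deg}, since the other terms of
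$H_m=\sum_i\binom miL_i$ have degree at most $m-2$.

The row $(P_{0,k})_k=(p_{m,k})_k$ is interlacing. Suppose that
$(P_{j,k})_k$ is interlacing for some $j<m$, and set
\[ a=P_{j,k},\quad b=P_{j,k+1},\quad g=P_{j+1,k},\quad
   c=\Lambda(W^jX^kY^{m-1-j-k}). \]
Then $b-a=(x-1)c$, so $(x-1)c/a=b/a-1$ and $(x-1)c/b=1-a/b$ lie in $\pP$.
By Lemma~\ref{lem:basic}~(a), or trivially if $c=0$, so do $-c/a$, $xc/a$,
$-c/b$ and $xc/b$. Now
\[ g=a-c=b-xc\ \text{ if }W=u,\qquad g=a+xc=b+c\ \text{ if }W=Z. \]
In both cases $g/a$ and $-g/b$ lie in $\pP$. This means that
\begin{equation} \label{eq:between}
P_{j,k}\preceq P_{j+1,k}\preceq P_{j,k+1}.
\end{equation}
By Lemma~\ref{lem:basic}~(c), inserting row $j+1$ between the terms of row
$j$ gives an interlacing sequence. Hence row $j+1$ is interlacing, and
\eqref{eq:between} holds for all $j,k$ by induction. Since
$P_{0,0}\preceq P_{0,m}$, one more application of
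Lemma~\ref{lem:basic}~(c) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}~{\rm (b)}]
Since $L_1=0$, we may assume that $n\ge3$. For $W=u$ and $m=n$, the
relation $P_{n-1,0}\preceq P_{n,0}$ reads $L_n+L_{n-1}\preceq L_n$. Thus
$-1-L_{n-1}/L_n\in\pP$, and $L_{n-1}\preceq L_n$.
\end{proof}

\subsection{Symmetric decompositions}

\begin{proof}[Proof of Theorem~\ref{thm:local}~{\rm (c)}]
Write $h_k=h_k(\Delta)\ge0$, $P=h_\fF(\Delta,x)$ and
$P^*=x^nP(1/x)=\sum_kh_{n-k}p_{n,k}$. As in \cite[Lemma~4.2]{AT21},
the recurrence \eqref{eq:rec} gives
\begin{equation} \label{eq:b}
\frac{P^*-P}{1-x}=\sum_{j=0}^{n-1}c_j\,p_{n-1,j},\qquad
c_j=\sum_{i=0}^j(h_{n-i}-h_i).
\end{equation}

If $\Delta$ is doubly Cohen--Macaulay, then all $c_j\ge0$
\cite[Propositions~2.7 and~2.8]{MM16}. The symmetric decomposition with
respect to $n$ is
\[ P=\frac{P-xP^*}{1-x}+x\,\frac{P^*-P}{1-x}. \]
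The second quotient is nonnegative and real-rooted by \eqref{eq:b}. The
first is a combination of the $p_{n,k}$ with weights
$(h_k-xh_{n-k})/(1-x)$. Its constant term and its coefficient of $x^n$
equal $1$, so Lemma~\ref{lem:weights} applies with $f=H_n$.

If $\Delta$ triangulates a ball, then \eqref{eq:ball} gives $h_n=0$ and
$-c_j=h_j(\partial\Delta)\ge0$. The two summands of the symmetric
decomposition with respect to $n-1$ are $(P-P^*)/(1-x)$ and
$(P^*-xP)/(1-x)$. The first is handled by \eqref{eq:b}. The second is a
combination of the $p_{n,k}$ with weights $(h_{n-k}-xh_k)/(1-x)$. Its
constant term and its coefficient of $x^n$ vanish, so
Lemma~\ref{lem:weights} applies again.
\end{proof}

\section{Generalized antiprism constructions}
\label{sec:anti}

\subsection{The construction}

Let $\pi=\{V_1,\dots,V_r\}$ be a partition of a set $V$ with $m\ge2$
elements, and let $v_1,\dots,v_r$ be new vertices. The join of the boundary
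complexes of the simplices on the sets $V_i\cup\{v_i\}$ is the boundary
complex of an $m$-dimensional simplicial polytope, of which $V$ is a facet.
The Schlegel diagram based at $V$ triangulates $2^V$ without subdividing
its boundary. Its faces are the sets $\{v_i:i\in I\}\cup F$, where
$I\subseteq[r]$, $F\subsetneq V$ and $V_i\not\subseteq F$ for all $i\in I$.

Given a triangulation $\Theta$ of the boundary of $2^V$, replace each such
face by the join of the simplex on $\{v_i:i\in I\}$ with the restriction
$\Theta_F$. The result is a triangulation $\Gamma_\pi(\Theta)$ of $2^V$
with boundary $\Theta$. Its interior faces are those which contain some
$v_i$. For $r=1$ it is the cone over $\Theta$, and for $r=m$ it is the
antiprism over $\Theta$ of \cite[Section~3]{ABJ22}.

Now let $\lambda=(\lambda^{(2)},\lambda^{(3)},\dots)$, where
$\lambda^{(m)}$ is an integer partition of $m$. Given a simplicial complex
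$\Delta$, go through its faces in order of increasing dimension.
Triangulate each face with $m\ge2$ elements by the construction
$\Gamma_\pi$ over its already triangulated boundary, where $\pi$ is any
partition of the face with block sizes $\lambda^{(m)}$. We denote the
result by $\sd_\lambda(\Delta)$. By induction on $m$ it is a uniform
triangulation, whose array $\fF$ does not depend on the choices of $\pi$.
The choices $\lambda^{(m)}=(m)$ and $\lambda^{(m)}=(1,\dots,1)$ for all $m$
give the barycentric subdivision and $\sd_\aA(\Delta)$, respectively.

\begin{proposition} \label{prop:average}
For $\sd_\lambda$ and $\lambda^{(m)}=(m_1,\dots,m_r)$,
\begin{equation} \label{eq:average}
H_m+H_m^\circ=\Lambda\left(\,\prod_{i=1}^r
\frac{Y^{m_i}-xX^{m_i}}{1-x}\right).
\end{equation}
\end{proposition}

\begin{proof}
Sum $x^{|I|}H^\circ_{|F|}(1-x)^{m-|I|-|F|}$ over all pairs $I\subseteq[r]$
and $F\subseteq V$ such that $V_i\not\subseteq F$ for all $i\in I$. The
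terms with $I=\varnothing$ add up to $H_m$, by \eqref{eq:transform}. The
other terms account for the interior faces, so they add up to $H_m^\circ$
by \eqref{eq:ball}. Since $H^\circ_{|F|}=\Lambda(X^{|F|})$ and $X+(1-x)=Y$,
the total is the image under $\Lambda$ of the product over $i\in[r]$ of
\[ Y^{m_i}+\frac x{1-x}\,(Y^{m_i}-X^{m_i})
   =\frac{Y^{m_i}-xX^{m_i}}{1-x}. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lambda}]
The interlacing property is trivial with respect to $1$. Let $m\ge2$ and
assume that it holds with respect to $m-1$. By
Theorem~\ref{thm:criterion}, it suffices to show that
$H_{m-1}\preceq H_m\preceq H_m^\circ$.

The weights $1/(1-x)$ and $-x/(1-x)$ add up to $1$. Expanding
\eqref{eq:average} therefore gives
$H_m+H_m^\circ=\sum_{k=0}^m\psi_k\,p_{m,k}$, for weights $\psi_k$ with sum
$1$. Let $Q_k=p_{m-1,k}+\cdots+p_{m-1,m-1}$. By \eqref{eq:rec} we have
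$p_{m,k}-H_m^\circ=(1-x)Q_k$ for $k<m$, and hence
\[ H_m=\sum_{k=0}^{m-1}(1-x)\psi_k\,Q_k. \]
By Lemma~\ref{lem:basic}~(d), both $H_{m-1}$ and $Q_0$ interlace every
$Q_k$. They have constant term $1$ and degrees $m-2$ and $m-1$,
respectively. Since $H_m$ has nonnegative coefficients and degree at most
$m-1$, Lemma~\ref{lem:weights} gives $H_{m-1}\preceq H_m$ and
$Q_0\preceq H_m$. Finally,
\[ H_m^\circ/H_m=1+(x-1)Q_0/H_m\in\pP \]
by Lemma~\ref{lem:basic}~(a).
\end{proof}

Theorem~\ref{thm:main} follows by taking $\lambda^{(m)}=(1,\dots,1)$ for
all $m$ and applying Theorem~\ref{thm:criterion}.

\begin{remark} \label{rem:weaker}
Let $\lambda^{(2)}=(2)$, $\lambda^{(3)}=(3)$ and $\lambda^{(4)}=(1,1,1,1)$.
Then $H_3=1+4x+x^2$ and $H_4=1+14x+22x^2+4x^3$, and
$\theta_\fF(\sigma_4,x)=3x+11x^2+3x^3$. The smallest root $-2-\sqrt3$ of
$H_3$ is less than the smallest root $(-11-\sqrt{85})/6$ of
$\theta_\fF(\sigma_4,x)$. So this triangulation has the interlacing
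property, but not the strong one.
\end{remark}

\subsection{Theta polynomials}

For the rest of the paper we consider the antiprism triangulation. Since
$(Y-xX)/(1-x)=Z$, Equation~\eqref{eq:average} becomes
\begin{equation} \label{eq:Z}
\Lambda(Z^m)=H_m+H_m^\circ,
\end{equation}
which also holds for $m=1$.

\begin{proof}[Proof of Theorem~\ref{thm:further}~{\rm (a)}]
Write $\theta=\theta_\aA(\sigma_{n+1},x)$. The polynomial
$h_\aA(\partial\sigma_{n+1},x)=\sum_jp_{n,j}$ is monic of degree $n$. So
$\theta$ has degree at most $n$ and constant term zero, and its coefficient
of $x^n$ is nonnegative by \eqref{eq:deg}. By \eqref{eq:rec},
$(1-x)\theta=H^\circ_{n+1}-xH_{n+1}$.

Since $Z-X=1$ and $Z-Y=x$, Equation~\eqref{eq:Z} gives
\begin{align*}
H_{n+1}&=\Lambda(Z^{n+1}-X^{n+1})=\sum_{i=0}^n\Lambda(Z^iX^{n-i}),\\
H^\circ_{n+1}&=\Lambda(Z^{n+1}-Y^{n+1})=x\sum_{i=0}^n\Lambda(Z^iY^{n-i}).
\end{align*}
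Therefore
\[ \theta=\frac{-x}{1-x}\sum_{i=0}^nE_i,\qquad
   E_i=\Lambda(Z^iX^{n-i}-Z^iY^{n-i}). \]
Set $s_j=\Lambda(Z^jX^{n-1-j})$ and $t_j=\Lambda(Z^jY^{n-1-j})$ for
$0\le j<n$. Then $H_n=s_0+\cdots+s_{n-1}$, and telescoping gives
\begin{align*}
E_i&=\Lambda(Z^iX^{n-i}-X^n)+\Lambda(X^n-Z^n)+\Lambda(Z^n-Z^iY^{n-i})\\
   &=\sum_{j<i}s_j-H_n+x\sum_{j\ge i}t_j.
\end{align*}
By Proposition~\ref{prop:refine}, the sequence
$(t_0,\dots,t_{n-1}=s_{n-1},\dots,s_0)$ is interlacing. Hence
$H_n\preceq\sum_{j<i}s_j$ by Lemma~\ref{lem:basic}~(d). Also, $t_j$
interlaces each summand $s_k$ of $H_n$, so $t_j\preceq H_n$ and
$xt_j/H_n\in\pP$. Thus $E_i/H_n\in\pP$ for all $i$, and
Lemma~\ref{lem:weights} gives $H_n\preceq\theta$.
\end{proof}

\section{Permutations with excedance set $[k]$}
\label{sec:exc}

This section proves Theorem~\ref{thm:further}~(b). We connect $\bar p_n$ to
$x\bar p_n$ by a one-parameter family of polynomials and follow their
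roots. Primes denote derivatives with respect to $x$.

Define a linear functional $\mu$ on $\RR[y,z]$ by requiring that
$L_n=\mu((xy+z)^n)$ for all $n$. It is symmetric in $y,z$. Also $\mu(1)=1$,
and $\mu(y^k)=\mu(z^k)=0$ for $k\ge1$. Since $H_n=\mu((xy+z+1)^n)$, the
formula for the coefficients of $H_n$ quoted in the introduction gives
$c(n,k)=\mu(y^k(z+1)^{n-k})$. For $n\ge1$ we have $c(n,0)=1$, $c(n,n)=0$
and $c(n,k)=c(n,n-1-k)$; see \cite{ES00} and the proof of
\cite[Proposition~5.1]{ABJ22}. Let
\[ B_n(t,x)=\sum_{k=0}^nx^k\,\mu\big((y+t)^k(z+1-t)^{n-k}\big). \]
For $n\ge1$ it follows that $B_n(0,x)=\bar p_n(x)$ and
$B_n(1,x)=x\bar p_n(x)$. Termwise differentiation gives
\[ \partial_tB_n=x(1+x)B_{n-1}'+(x-n)B_{n-1}. \]

Fix $\kappa>0$ and, for $n\ge1$, set
\[ S_n(t,x)=(1+x)B_n(t,x)+\kappa xB_{n-1}(t,x). \]
As a polynomial in $x$, it has degree at most $n+1$, constant term
$(1-t)^n$ and coefficient of $x^{n+1}$ equal to $t^n$. Let
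$D_nf=x(1+x)f'-nf$ and $R_n=(1+x)\bar p_n+\kappa x\bar p_{n-1}$. For
$n\ge2$ the preceding identities become
\begin{equation} \label{eq:system}
\partial_tS_n=D_nS_{n-1},\qquad S_n(0,x)=R_n(x),\qquad S_n(1,x)=xR_n(x).
\end{equation}

\begin{lemma} \label{lem:roots}
For every $n\ge1$ there exist
\[ 0=\eta_{n,0}>\eta_{n,1}>\cdots>\eta_{n,n}>\eta_{n,n+1}=-\infty \]
such that, for $0<t<1$, the polynomial $S_n(t,x)$ has one root in each
interval $(\eta_{n,j},\eta_{n,j-1})$, and this root increases strictly with
$t$. For $n\ge2$ the numbers $\eta_{n,1},\dots,\eta_{n,n}$ are the roots of
$R_n$, and $\eta_{n,j}<\eta_{n-1,j-1}$ whenever $\eta_{n,j}>-1$.
\end{lemma}

\begin{proof}
We have $S_1=t(x^2-1)+(1+\kappa)x+1$, which is negative at $x=-1$. At each
of its two roots, $\partial_tS_1=x^2-1$ and $S_1'$ have opposite signs. So
the claim holds for $n=1$, with $\eta_{1,1}=-1$.

Let $n\ge2$, assume the claim for $n-1$ and write $f_t=S_{n-1}(t,x)$. For
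$0<s<t<1$ we have $f_s\preceq f_t$, and these polynomials have simple roots
and none in common. Applying \eqref{eq:pick} to $f_t/f_s$ shows that
\begin{equation} \label{eq:wronskian}
f_sf_t'-f_s'f_t>0\quad\text{on }\RR.
\end{equation}

\smallskip
\emph{Step 1: if $x<0$ and $R_n(x)\ne0$, then $t\mapsto S_n(t,x)$ has at
most one zero in $(0,1)$.} The derivative of this function is
$(D_nf_t)(x)$, and it has at most one zero in $(0,1)$. For $x\ne-1$ this
follows from \eqref{eq:wronskian} and the identity
\begin{equation} \label{eq:D}
f\,D_ng-g\,D_nf=x(1+x)(fg'-f'g).
\end{equation}
For $x=-1$ it follows from $(D_nf_t)(-1)=-nf_t(-1)$. So if the function had
two zeros in $(0,1)$, it would be strictly monotone on each side of a
critical point between them. Its values at $0$ and $1$ would then have the
same sign, contrary to \eqref{eq:system}.

\smallskip
\emph{Step 2: the roots of $R_n$.} Let $F=\int_0^1f_t\,dt$. This polynomial
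has degree $n$, a positive leading coefficient and sign $(-1)^j$ at
$\eta_{n-1,j}$ for $0\le j<n$. So it has a simple root
$\zeta_j\in(\eta_{n-1,j},\eta_{n-1,j-1})$ for each $j\in[n]$. Set
$\zeta_0=0$ and $\zeta_{n+1}=-\infty$.

By \eqref{eq:system}, $(x-1)R_n=D_nF$. Away from $0$ and $-1$, the zeros of
$D_nF$ are the critical points of $(1+1/x)^nF$, a function which vanishes
at $-1$ and at $\zeta_1,\dots,\zeta_n$. By Rolle's theorem, and since
$(D_nF)(-1)=-nF(-1)$, for each $j\in[n]$ there is a root $\eta_j$ of $R_n$
such that
\[ \begin{cases}
\max\{\zeta_{j+1},-1\}<\eta_j<\zeta_j,&\text{if }\zeta_j>-1,\\
\eta_j=-1,&\text{if }\zeta_j=-1,\\
\zeta_j<\eta_j<\min\{\zeta_{j-1},-1\},&\text{if }\zeta_j<-1.
\end{cases} \]
We have $\eta_1>\cdots>\eta_n$, and these are all the roots of $R_n$, which
has degree $n$. Set $\eta_{n,j}=\eta_j$. If $\eta_j>-1$, then
$\eta_j<\zeta_j<\eta_{n-1,j-1}$, as required.

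\smallskip
\emph{Step 3: $S_n(t,\eta_j)$ has sign $(-1)^j$ for $0<t<1$.} Let
$G=\int_0^tf_s\,ds$. By \eqref{eq:system}, $S_n(t,\eta_j)=(D_nG)(\eta_j)$.
Integrating \eqref{eq:wronskian} over $(0,t)\times(t,1)$ gives
$GF'-G'F>0$ on $\RR$.

If $\eta_j\ne-1$, then \eqref{eq:D} shows that
$F(\eta_j)\,(D_nG)(\eta_j)$ has the sign of $-\eta_j(1+\eta_j)$. By Step~2,
$F(\eta_j)$ has sign $(-1)^j$ when $\eta_j>-1$ and $(-1)^{j-1}$ when
$\eta_j<-1$. This gives the claim. If $\eta_j=-1=\zeta_j$, then $G(-1)$ has
the sign of $F'(\zeta_j)$, which is $(-1)^{j-1}$, and
$(D_nG)(-1)=-nG(-1)$.

\smallskip
\emph{Step 4: conclusion.} For $0<t<1$, the constant term and the leading
coefficient of $S_n(t,x)$ are positive. By Step~3 it therefore has exactly
one root $\xi_j(t)$ in each of the $n+1$ intervals
$(\eta_{n,j},\eta_{n,j-1})$. Suppose that $\xi_j(t)\le\xi_j(s)$ for some
$0<s<t<1$, and let $x=\xi_j(t)$. Then $S_n(0,x)=R_n(x)$ has sign
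$(-1)^{j-1}$, while $S_n(s,x)$ is zero or has sign $(-1)^j$. So
$S_n(\,\cdot\,,x)$ vanishes somewhere in $(0,s]$ and also at $t$. This
contradicts Step~1.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:further}~{\rm (b)}]
For $n\ge2$, Lemma~\ref{lem:roots} shows that
$R_n=(1+x)\bar p_n+\kappa x\bar p_{n-1}$ is real-rooted for every
$\kappa>0$. Letting $\kappa\to0$, we see that $\bar p_n$ is real-rooted.
Since $\bar p_1=1$ and $\bar p_2=1+x$, it remains to prove that
$\bar p_{n-1}\preceq\bar p_n$ for $n\ge3$.

Let $a_1\ge\cdots\ge a_{n-1}$ and $b_1\ge\cdots\ge b_{n-2}$ be the roots of
$\bar p_n$ and $\bar p_{n-1}$. They are negative and, by symmetry,
$a_ja_{n-j}=1$ and $b_jb_{n-1-j}=1$. For $j\le n/2$ we thus have
$a_j\ge-1$, so $a_j$ is also the $j$th largest root of $(1+x)\bar p_n$. The
same holds for $b_j$ and $(1+x)\bar p_{n-1}$ when $j\le(n-1)/2$.

The polynomial $R_n$ is symmetric, with $n$ simple negative roots. Hence
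$\eta_{n,j}>-1$ for $j\le n/2$. Letting $\kappa\to0$ in
$\eta_{n,j}<\eta_{n-1,j-1}$ gives $a_j\le b_{j-1}$ for $2\le j\le n/2$.
Taking reciprocals, we get $b_j\le a_j$ for $n/2\le j\le n-2$.

Next, suppose that two polynomials have positive leading coefficients and
that all their nonnegative linear combinations are real-rooted. Then their
roots have a common interleaver \cite[3.6]{CS07}, so the $(j+1)$st largest
root of either is at most the $j$th largest root of the other. Applied to
$x\bar p_{n-1}$ and $(1+x)\bar p_n$, this gives $b_j\le a_j$ for
$1\le j<n/2$.

Thus $b_j\le a_j$ for all $j\in[n-2]$. Taking reciprocals once more gives
$a_{j+1}\le b_j$ for all $j\in[n-2]$, and the proof is complete.
\end{proof}

\section{Further directions}
\label{sec:direct}

We close with three problems which the arguments above do not settle.

\medskip\noindent
1. Dividing the coefficient of $x^k$ in $\ell_\aA(\sigma_n,x)$ by
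$\binom nk$ gives the enumerator of derangements with excedance set $[k]$.
Its real-rootedness and interlacing \cite[Conjecture~5.8~(b)]{ABJ22} are
not proved here. We do not know a boundary condition for these polynomials
as simple as the one in \eqref{eq:system}.

\medskip\noindent
2. Theorem~\ref{thm:criterion} characterizes the uniform triangulations for
which $h_\fF(\Delta,x)$ is always real-rooted and interlaced by the
$h$-polynomial of the triangulated simplex. It would be interesting to
have a criterion for real-rootedness alone.

\medskip\noindent
3. In the definition of $\sd_\lambda(\Delta)$ one could choose the block
sizes separately for each face, which destroys uniformity. Is the
$h$-polynomial still real-rooted when $\Delta$ is Cohen--Macaulay?

\begin{thebibliography}{99}

\bibitem{Ath22}
C.A.~Athanasiadis,
\emph{Face numbers of uniform triangulations of simplicial complexes},
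Int. Math. Res. Not. IMRN (2022); arXiv:2003.13372.

\bibitem{Ath22b}
C.A.~Athanasiadis,
\emph{Triangulations of simplicial complexes and theta polynomials},
arXiv:2209.01674.

\bibitem{Ath23}
C.A.~Athanasiadis,
\emph{On the real-rootedness of the Eulerian transformation},
arXiv:2302.00754.

\bibitem{Ath24}
C.A.~Athanasiadis,
\emph{Local $h$-polynomials, uniform triangulations and real-rootedness},
arXiv:2402.06219.

\bibitem{ABJ22}
C.A.~Athanasiadis, J.-M.~Brunink and M.~Juhnke-Kubitzke,
\emph{Combinatorics of antiprism triangulations},
Discrete Comput. Geom. \textbf{68} (2022); arXiv:2006.10789.

\bibitem{AT21}
C.A.~Athanasiadis and E.~Tzanaki,
\emph{Symmetric decompositions, triangulations and real-rootedness},
Mathematika \textbf{67} (2021); arXiv:2103.03639.

\bibitem{BS21}
P.~Br\"and\'en and L.~Solus,
\emph{Symmetric decompositions and real-rootedness},
Int. Math. Res. Not. IMRN (2021), 7764--7798.

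\bibitem{BW08}
F.~Brenti and V.~Welker,
\emph{$f$-vectors of barycentric subdivisions},
Math. Z. \textbf{259} (2008), 849--865.

\bibitem{CS07}
M.~Chudnovsky and P.~Seymour,
\emph{The roots of the independence polynomial of a clawfree graph},
J. Combin. Theory Ser. B \textbf{97} (2007), 350--357.

\bibitem{ES00}
R.~Ehrenborg and E.~Steingr\'imsson,
\emph{The excedance set of a permutation},
Adv. in Appl. Math. \textbf{24} (2000), 284--299.

\bibitem{IJ03}
I.~Izmestiev and M.~Joswig,
\emph{Branched coverings, triangulations, and 3-manifolds},
Adv. Geom. \textbf{3} (2003), 191--225.

\bibitem{Le80}
B.Ja.~Levin,
\emph{Distribution of Zeros of Entire Functions},
revised edition, Amer. Math. Soc., 1980.

\bibitem{MM16}
N.~Matsuoka and S.~Murai,
\emph{Uniformly Cohen--Macaulay simplicial complexes and almost
Gorenstein* simplicial complexes},
J. Algebra \textbf{455} (2016), 14--31.

\bibitem{Sta92}
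R.P.~Stanley,
\emph{Subdivisions and local $h$-vectors},
J. Amer. Math. Soc. \textbf{5} (1992), 805--851.

\bibitem{StaCCA}
R.P.~Stanley,
\emph{Combinatorics and Commutative Algebra},
second edition, Birkh\"auser, 1996.

\bibitem{Wa92}
D.G.~Wagner,
\emph{Total positivity of Hadamard products},
J. Math. Anal. Appl. \textbf{163} (1992), 459--483.

\end{thebibliography}
\end{document}
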